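\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\csup}{c^{\sup}}

\begin{document}

\title{Short proofs of bounds for Pach's selection theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pach proved that from any $d+1$ finite sets in $\R^d$ one can select a
$c_d$-fraction of each so that all simplices with one vertex in each selected
subset have a common point. Karasev, Kyn\v{c}l, Pat\'ak, Pat\'akov\'a and
Tancer showed that the best possible $c_d$ lies between $2^{-2^{d^2+3d}}$ and
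$e^{-(1/2-o(1))d\ln d}$. We give short elementary proofs of both bounds.

For the upper bound we count points in a small integer grid. For the lower
bound we rescale the homogeneous coordinates of the points and select the
points near the vertices of a simplex of maximum determinant. This needs no
regularity lemma, no partition theorem and no earlier selection theorem. It
also gives the stronger bound $c_d\ge(3d+3)^{-(3d+3)}$, which improves the
bound $2^{-O(d^2\log d)}$ of Fox, Pach and Suk and shows that the best
constant is $e^{-\Theta(d\ln d)}$.
\end{abstract}

\section{Introduction}

The subject of this paper is the dependence on the dimension in a selection
theorem of Pach. For sets $Y_1,\dots,Y_{d+1}\subseteq\R^d$, a
\emph{$(Y_1,\dots,Y_{d+1})$-simplex} is a set $\conv\{y_1,\dots,y_{d+1}\}$
with $y_i\in Y_i$ for all $i$. Degenerate simplices are allowed.

\begin{theorem}[Pach~\cite{Pac98}]\label{t:pach}
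For each $d\ge1$ there is $c_d>0$ such that any $n$-element sets
$X_1,\dots,X_{d+1}\subset\R^d$ have subsets $Y_i\subseteq X_i$ with
$|Y_i|\ge c_dn$ for which all $(Y_1,\dots,Y_{d+1})$-simplices have a common
point.
\end{theorem}

Let $\csup_d$ be the supremum of the admissible values of $c_d$. Karasev,
Kyn\v{c}l, Pat\'ak, Pat\'akov\'a and Tancer~\cite[Theorem~2]{KKPPT15} proved
that
\begin{equation}\label{e:old}
  2^{-2^{d^2+3d}}\le\csup_d\le e^{-(1/2-o(1))d\ln d}.
\end{equation}
For the upper bound they confine the sets $Y_i$ to the corners of a hyperplane
arrangement, estimate a solid angle by the spherical Blaschke--Santal\'o
inequality, and pass from volumes to finite sets. For the lower bound they
follow Pach in combining a colored selection theorem, the weak hypergraph
regularity lemma and repeated ham sandwich cuts. Fox, Pach and
Suk~\cite{FPS16} obtained $\csup_d\ge2^{-O(d^2\log d)}$, the best lower bound
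we know of in the literature. They also start from the colored selection
theorem, and then apply a density theorem for semialgebraic hypergraphs that
they derive from the cutting lemma.

We prove \eqref{e:old} directly. The only results we quote for this purpose
are Helly's theorem, the separation theorem for convex sets and the bounded
differences inequality.

For the upper bound, every $X_i$ is an integer grid of side about
$\sqrt{d/\ln d}$. A random linear function shows that some $Y_i$ has small
mean width, and a lattice set of small mean width has few points. For the
lower bound, we represent the points by vectors in $\R^{d+1}$, whose lengths
we are free to choose. We choose them so that simplices of maximum determinant
survive the removal of any $n-1$ points. One of these simplices then has many
points close to each of its vertices, and these points form the sets $Y_i$.
The outcome is the following.

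\begin{theorem}\label{t:bounds}
For every $d\ge1$,
\begin{enumerate}
\item[{\rm(1)}] $\displaystyle\csup_d\le
  \Bigl(\frac{128\ln(d+1)}{d}\Bigr)^{d/2}=e^{-(1/2-o(1))d\ln d}$, and
\item[{\rm(2)}] $\csup_d\ge(3d+3)^{-(3d+3)}\ge2^{-2^{d^2+3d}}$.
\end{enumerate}
\end{theorem}

In particular, $\csup_d=e^{-\Theta(d\ln d)}$. Section~\ref{s:width} gives the
counting lemma from which part~(1) is deduced in Section~\ref{s:ub}.
Section~\ref{s:extremal} treats simplices of maximum determinant, and part~(2)
follows in Section~\ref{s:lb}.

\subsubsection*{Related results and methods}

The first selection theorem, of Boros and F\"uredi~\cite{BF84} in the plane
and B\'ar\'any~\cite{Bar82} in general, provides a point in a positive
fraction of the simplices spanned by a finite set. The colored version used
in~\cite{KKPPT15,FPS16} was proved by Karasev~\cite{Kar12}, following
Gromov~\cite{Gro10}. More recently, polynomial partitioning has led to new
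proofs of the related same-type lemma~\cite{BV23} and of semialgebraic density
theorems~\cite{Rub24}.

Several of our steps have precedents. The pigeonhole argument over directions
in Section~\ref{s:ub} is a discrete form of the polar cone argument
in~\cite{KKPPT15}, which is credited there to Kallus. Lemma~\ref{l:count} is a
lattice relative of Urysohn's inequality, proved by an induction on
coordinates in the manner of Talagrand~\cite{Tal95}. Barvinok and
Samorodnitsky~\cite{BS07} also estimate the size of a set from the maximum of
a random linear function. Lemma~\ref{l:scale} was suggested by the radial
isotropic position of Barthe~\cite{Bar98} and Forster~\cite{For02}, and the
use of a basis of maximum determinant goes back to Auerbach.
Lemma~\ref{l:common} is close in spirit to Rump's estimates of the distance to
a singular matrix~\cite{Rum99}. Discarding points in sparsely populated
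regions, as we do in Section~\ref{s:lb}, is a standard device that also
appears in~\cite{FPS16,BV23}.

\subsubsection*{Solid angles and measures}

The paper~\cite{KKPPT15} also bounds the minimum solid angle of a simplex and
extends Theorem~\ref{t:pach} to measures. Neither result is needed for
Theorem~\ref{t:bounds}, but we recover both in Section~\ref{s:further}. Solid
angles are normalized so that the whole space has angle~$1$.

\begin{theorem}\label{t:angle}
Every $d$-simplex has a vertex with solid angle at most
$\bigl(16\pi\ln(d+1)/d\bigr)^{d/2}$.
\end{theorem}

\begin{theorem}\label{t:measure}
For any Borel probability measures $\mu_1,\dots,\mu_{d+1}$ on $\R^d$ there are
closed sets $Z_i$ with $\mu_i(Z_i)\ge(3d+3)^{-(3d+3)}$ such that all
$(Z_1,\dots,Z_{d+1})$-simplices have a common point.
\end{theorem}

\section{The mean width of a lattice set}\label{s:width}

Let $u$ be a uniformly random vector in $\{-1,1\}^d$. We measure the width of
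a nonempty compact set $Y\subset\R^d$ by
\[
  w(Y):=\E\max_{y\in Y}\,u\cdot y .
\]
Since $\E u=0$, this quantity is nonnegative and invariant under translations
of $Y$.

\begin{lemma}\label{l:count}
Every finite nonempty set $Y\subseteq\Z^d$ satisfies $|Y|\le4^d\,2^{w(Y)}$.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Write the conditional
expectations of $\max_{y\in Y}u\cdot y$ given $u_d=1$ and given $u_d=-1$ as
$w(Y)+b$ and $w(Y)-b$, respectively. If a slice
$Y_a:=\{z\in\Z^{d-1}:(z,a)\in Y\}$ is nonempty, then restricting the maximum
to this slice gives
\[
  w(Y)+b\ge w(Y_a)+a\qquad\text{and}\qquad w(Y)-b\ge w(Y_a)-a .
\]
That is, $w(Y_a)\le w(Y)-|a-b|$. By the induction hypothesis,
\[
  |Y|=\sum_{a\in\Z}|Y_a|\le4^{d-1}\,2^{w(Y)}\sum_{a\in\Z}2^{-|a-b|}.
\]
The last sum consists of two geometric series, each with sum at most $2$.
\end{proof}

\section{Upper bound}\label{s:ub}

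We use the bounded differences inequality~\cite[Theorem~6.2]{BLM13} in the
following form. If changing one coordinate always changes a function
$h\colon\{-1,1\}^d\to\R$ by at most $2m$, then
\begin{equation}\label{e:bd}
  \Pr\bigl[h(u)\le\E h-t\bigr]\le e^{-t^2/(2dm^2)}\qquad\text{for all }t\ge0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:bounds}(1)]
Put $m:=\bigl\lfloor\sqrt{d/(2\ln(d+1))}\bigr\rfloor$. We may assume that
$m\ge1$, since otherwise the claimed bound exceeds $1$. Let
\[
  X_1=\dots=X_{d+1}:=\{0,1,\dots,m\}^d .
\]
Suppose that the sets $Y_i\subseteq X_i$ are nonempty and that $p$ lies in all
$(Y_1,\dots,Y_{d+1})$-simplices. In particular, $p\in[0,m]^d$. Define
\[
  h_i(u):=\max_{y\in Y_i}\,u\cdot(y-p).
\]
For every $u$ there is an $i$ with $h_i(u)\le0$. Otherwise the open halfspace
$\{x:u\cdot(x-p)>0\}$ would meet every $Y_i$, and so it would contain a
$(Y_1,\dots,Y_{d+1})$-simplex, which would miss $p$. Hence we can fix $i$ with
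$\Pr[h_i(u)\le0]\ge1/(d+1)$.

Changing one coordinate of $u$ changes $h_i$ by at most $2m$, and
$\E h_i=w(Y_i)$. Thus \eqref{e:bd} with $t=w(Y_i)$ yields
\[
  w(Y_i)\le m\sqrt{2d\ln(d+1)}\le d .
\]
By Lemma~\ref{l:count} we have $|Y_i|\le8^d$, and therefore
\[
  \frac{|Y_i|}{|X_i|}\le\Bigl(\frac{8}{m+1}\Bigr)^d
  \le\Bigl(\frac{128\ln(d+1)}{d}\Bigr)^{d/2}.\qedhere
\]
\end{proof}

\begin{remark}
A finite family of simplices without a common point still has none after a
sufficiently small perturbation of the vertices. So the same bound holds for
disjoint sets $X_i$ in general position.
\end{remark}

\section{Extremal simplices}\label{s:extremal}

In this section and the next we put $k:=d+1$. Let
$X_1,\dots,X_k\subset\R^d$ be disjoint $n$-element sets, $n\ge1$, whose union
$X$ is in general position, that is, no $k$ of its points lie on a hyperplane.
A \emph{lifting} assigns to each $x\in X$ a positive multiple $\bar x$ of the
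vector $(x,1)\in\R^k$. The elements of $X_1\times\dots\times X_k$ are called
\emph{rainbow tuples}. Given a lifting, we call a rainbow tuple
$(x_1,\dots,x_k)$ \emph{extremal} if $|\det(\bar x_1,\dots,\bar x_k)|=1$.

\begin{lemma}\label{l:scale}
There is a lifting such that
\begin{enumerate}
\item[{\rm(a)}] $|\det(\bar x_1,\dots,\bar x_k)|\le1$ for every rainbow tuple,
  and
\item[{\rm(b)}] every set $S\subseteq X$ with $|S|<n$ is disjoint from some
  extremal tuple.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\bar x=e^{t_x}(x,1)$ with $t_x\in\R$. Condition~(a) is then a finite
system of linear inequalities
\[
  t_{x_1}+\dots+t_{x_k}\le-\ln\bigl|\det\bigl((x_1,1),\dots,(x_k,1)\bigr)\bigr|,
\]
whose right-hand sides are finite by general position. The system is satisfied
when all $t_x$ are sufficiently negative. Adding the inequalities of $n$
disjoint rainbow tuples shows that $\sum_{x\in X}t_x$ is bounded above on the
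polyhedron of solutions. Choose a solution that maximizes this sum.

Suppose that a set $S$ with $|S|<n$ meets every extremal tuple. For a small
$\delta>0$, add $\delta$ to $t_x$ for all $x\in X_1$, and then subtract
$\delta$ from $t_x$ for all $x\in S$. For an extremal tuple the left-hand side
does not increase. The other inequalities were strict, so they remain valid.
But $\sum_x t_x$ grows by $(n-|S|)\delta>0$, a contradiction.
\end{proof}

Fix such a lifting, and put
\[
  K_i:=\conv\{\pm\bar x:x\in X_i\},\qquad \eps:=\frac1{4k^3}.
\]
For $x,y\in X_i$, we call $y$ a \emph{neighbor} of $x$ if
$\bar y-\bar x\in\eps K_i$. Every point is its own neighbor.

\begin{lemma}\label{l:common}
Let $(v_1,\dots,v_k)$ be an extremal tuple, and let $Y_i\subseteq X_i$ be the
set of neighbors of $v_i$. Then all $(Y_1,\dots,Y_k)$-simplices have a common
point.
\end{lemma}

\begin{proof}
Suppose they do not. We will make the vectors $\bar v_i$ linearly dependent by
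moving them slightly, which will contradict the maximality of their
determinant.

By Helly's theorem, some $k$ of the simplices, say $\Delta_1,\dots,\Delta_k$
(possibly with repetitions), have no common point. There are then affine
functions $f_1,\dots,f_k$ on $\R^d$ such that
\begin{equation}\label{e:sep}
  f_j>0\text{ on }\Delta_j\text{ for every }j,\qquad\text{and}\qquad
  f_1+\dots+f_k=0 .
\end{equation}
Indeed, the compact convex set $\Delta_1\times\dots\times\Delta_k$ can be
strictly separated from the subspace $\{(z,\dots,z):z\in\R^d\}$. This gives
linear functions $g_j$ with $\sum_jg_j=0$ and $\sum_j\min_{\Delta_j}g_j>0$.
Adding constants with sum zero to make these minima equal, we
obtain~\eqref{e:sep}. We regard each $f_j$ as a linear function on $\R^k$ by
identifying $z\in\R^d$ with $(z,1)$.

For each $i$, let $M_i$ be the maximum of $|f_j(\bar x)|$ over all $j$ and all
$x\in X_i$, and let $x_i\in X_i$ be a point where it is attained. Then
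$|f_j|\le M_i$ on $K_i$ for all $j$. Each $\Delta_j$ has a vertex $y\in Y_i$,
and for this vertex $f_j(\bar y)>0$ and $\bar y-\bar v_i\in\eps K_i$. Hence
$M_i>0$ and $f_j(\bar v_i)>-\eps M_i$. The numbers
$f_1(\bar v_i),\dots,f_k(\bar v_i)$ add up to zero, so at most $k-1$ of them
are negative, and
\begin{equation}\label{e:small}
  \sum_{j=1}^k|f_j(\bar v_i)|\le2(k-1)\eps M_i .
\end{equation}

Now let $f:=\sum_j\tau_jf_j$, where the $\tau_j$ are independent and uniform
in $[-1,1]$. One term of the sum $f(\bar x_i)=\sum_j\tau_jf_j(\bar x_i)$ is
uniform in $[-M_i,M_i]$. Conditioning on the other terms, we see that
$|f(\bar x_i)|\le M_i/(k+1)$ has probability at most $1/(k+1)$. We can
therefore fix $f$ with $|f(\bar x_i)|>M_i/(k+1)$ for all $k$ indices $i$.
By~\eqref{e:small}, the ratios $s_i:=f(\bar v_i)/f(\bar x_i)$ satisfy
\[
  |s_i|\le2(k-1)(k+1)\eps<\frac1{2k}.
\]

The nonzero linear function $f$ vanishes on the $k$ vectors
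$\bar v_i-s_i\bar x_i$, so their determinant is zero. Expand it by
multilinearity. The term $\det(\bar v_1,\dots,\bar v_k)$ equals $\pm1$, and
every other determinant in the expansion has absolute value at most $1$ by
Lemma~\ref{l:scale}(a). Consequently
\[
  1\le\prod_{i=1}^k(1+|s_i|)-1<e^{1/2}-1<1,
\]
a contradiction.
\end{proof}

\section{Lower bound}\label{s:lb}

It remains to find an extremal tuple in which every point has many neighbors.

\begin{proof}[Proof of Theorem~\ref{t:bounds}(2)]
Assume first that the sets $X_i$ are disjoint and that their union is in
general position, and keep the notation of Section~\ref{s:extremal}. Put
$N:=(1+2/\eps)^k=(8k^3+1)^k$, and call a point \emph{light} if it has fewer
than $n/(kN)$ neighbors.

In $X_i$, choose a maximal set $L$ of light points no two of which are
neighbors. The sets $\bar x+\frac\eps2K_i$ with $x\in L$ are pairwise disjoint
and lie in $(1+\frac\eps2)K_i$. Comparing volumes in the linear span of $K_i$,
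which has dimension at most $k$, we get $|L|\le N$. Every light point of $X_i$
is a neighbor of a point of $L$, so $X_i$ has fewer than $n/k$ light points.

Thus there are fewer than $n$ light points in total, and by
Lemma~\ref{l:scale}(b) some extremal tuple avoids them all.
Lemma~\ref{l:common} gives sets $Y_i\subseteq X_i$ such that all
$(Y_1,\dots,Y_k)$-simplices have a common point and
\[
  \frac{|Y_i|}{n}\ge\frac1{k(8k^3+1)^k}\ge\frac1{2^k(9k^3)^k}\ge(3k)^{-3k}.
\]

Arbitrary sets $X_i$ are handled by passing to a limit, as in~\cite{KKPPT15}.
Take a sequence of perturbations into general position that converges to the
given configuration. Along a subsequence, the selected points are the
perturbations of fixed sets $Y_i\subseteq X_i$, and the common points
converge. Their limit lies in all $(Y_1,\dots,Y_k)$-simplices.

Finally, the inequality $(3d+3)^{3d+3}\le2^{2^{d^2+3d}}$ reads $6^6\le2^{16}$
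for $d=1$, and it follows from $(3d+3)^2\le2^{d^2+3d}$ for $d\ge2$.
\end{proof}

\section{Solid angles and the measure version}\label{s:further}

For solid angles we repeat the argument of Section~\ref{s:ub} with a standard
Gaussian vector $g\in\R^d$. In place of~\eqref{e:bd} we use Gaussian
concentration~\cite[Theorem~5.6]{BLM13}: if $h\colon\R^d\to\R$ is
$R$-Lipschitz, then $\Pr[h(g)\le\E h(g)-t]\le e^{-t^2/(2R^2)}$ for all
$t\ge0$.

\begin{proof}[Proof of Theorem~\ref{t:angle}]
Let $B$ be the closed ball of radius $R:=d/\sqrt{\pi\ln(d+1)}$ about the
origin. Translate the cone of the simplex at its $i$th vertex to the origin,
and let $A_i$ be its intersection with $B$. The function
$h_i(g):=\max_{x\in A_i}g\cdot x$ is convex and $R$-Lipschitz. It vanishes
whenever the $i$th vertex maximizes $g\cdot x$ over the simplex. So for some
$i$ it vanishes with probability at least $1/(d+1)$, and then
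$\E h_i(g)\le R\sqrt{2\ln(d+1)}$.

Conditioning on the signs of the coordinates of $g$ and applying Jensen's
inequality gives $\E h_i(g)\ge\sqrt{2/\pi}\,w(A_i)$. Hence $w(A_i)\le d$. By
Lemma~\ref{l:count}, every translate of $A_i$ contains at most $8^d$ points of
$\Z^d$, and averaging over translates gives $\Vol(A_i)\le8^d$. Since $B$
contains a cube of side $2R/\sqrt d$, the solid angle $\Vol(A_i)/\Vol(B)$ is
at most $(4\sqrt d/R)^d$, which is the claimed bound.
\end{proof}

For the measure version we approximate by finite sets, as in~\cite{KKPPT15},
but we take the limit of the selected measures instead of the regions that
contain them.

\begin{proof}[Proof of Theorem~\ref{t:measure}]
Put $c:=(3d+3)^{-(3d+3)}$. Choose $n$-element sets $X_{i,n}$ whose uniform
probability measures $\mu_{i,n}$ converge weakly to $\mu_i$; slightly
perturbed independent samples from $\mu_i$ almost surely have this property.
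The proof of Theorem~\ref{t:bounds}(2) gives subsets $Y_{i,n}$ of size at
least $cn$ and a point $p_n$ in all $(Y_{1,n},\dots,Y_{d+1,n})$-simplices.

The restrictions of the measures $\mu_{i,n}$ to the sets $Y_{i,n}$ form a
tight sequence for each $i$. By Prokhorov's theorem we may pass to a
subsequence along which they converge weakly to measures $\nu_i\le\mu_i$ of
total mass at least $c$. Let $Z_i$ be the support of $\nu_i$. Then
$\mu_i(Z_i)\ge c$, and every $z_i\in Z_i$ is a limit of points
$y_{i,n}\in Y_{i,n}$. Since $p_n\in\conv\{y_{1,n},\dots,y_{d+1,n}\}$, one
choice of the points $z_i$ shows that the sequence $(p_n)$ is bounded. Any
accumulation point of it lies in $\conv\{z_1,\dots,z_{d+1}\}$ for every choice
of $z_i\in Z_i$.
\end{proof}

\end{document}
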